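# A short, deterministic approximation scheme for generalized multistage knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairstein, Kulik, Naor and Raz proved that Generalized Multistage $d$-Knapsack with bounded profit-cost ratio has a randomized PTAS. Their proof reduces the problem to a separate randomized PTAS for several multiple knapsack constraints together with a matroid constraint. We give a short proof that replaces both the analysis of the reduction and the PTAS it invokes. The only outside result we use is that linear programs can be solved in polynomial time. The resulting algorithm is deterministic.

## 1. Introduction

### The problem

A *multiple knapsack constraint* (MKC) on a set $I$ of items consists of item weights $w(i)\ge0$ and a set of bins with capacities $W_b\ge0$. A *packing* of $S\subseteq I$ puts each item of $S$ in one bin without exceeding any capacity. The number of bins is part of the input. All input numbers are rational, and $N$ denotes the input length.

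An instance of *Generalized Multistage $d$-Knapsack* ($d$-GMK) has stages $t=1,\dots,T$, each with at most $d$ MKCs on $I$. It also has nonnegative profits $p_t(i)$, gains $g^\pm_{i,t}$ and change costs $c^\pm_{i,t}$. A solution is a sequence $S=(S_1,\dots,S_T)$ of subsets of $I$, together with a packing of $S_t$ in every MKC of stage $t$. With $S_0=S_{T+1}=\emptyset$, the goal is to maximize

$$
\begin{aligned}
f(S)={}&\sum_{t=1}^T\Big(\sum_{i\in S_t}p_t(i)-\sum_{i\in S_t\setminus S_{t-1}}c^+_{i,t}-\sum_{i\in S_t\setminus S_{t+1}}c^-_{i,t}\Big)\\
&+\sum_{t=2}^T\Big(\sum_{i\in S_{t-1}\cap S_t}g^+_{i,t}+\sum_{i\notin S_{t-1}\cup S_t}g^-_{i,t}\Big).
\end{aligned}
$$

The *profit-cost ratio* is at most $\phi$ if $c^\pm_{i,t}\le\phi\, p_{t'}(i)$ for all $i,t,t'$.

**Theorem 1.** For all fixed $d\in\mathbb N$, $\phi\ge1$ and $\varepsilon\in(0,1)$, there is a deterministic polynomial-time $(1-\varepsilon)$-approximation algorithm for $d$-GMK with profit-cost ratio at most $\phi$.

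We derive this from a theorem about a single-stage problem, which we call *$k$-packing with options*. There are at most $k$ MKCs on $I$, and each item has an explicit list of *options*. An option has a value and *uses* a subset of the MKCs. Every item has a *null option*, which uses no MKC and has nonnegative value. A solution chooses one option per item and packs, in each MKC, all items whose chosen option uses it. The goal is to maximize the total value.

**Theorem 2.** For all fixed $k\ge1$ and $\varepsilon\in(0,1)$, there is a deterministic polynomial-time $(1-\varepsilon)$-approximation algorithm for $k$-packing with options.

### Previous results

Chekuri and Khanna [3] gave a PTAS for one stage with one MKC, and Jansen [9] gave an efficient PTAS. Bampis, Escoffier and Teiller [1] gave a PTAS for the multistage problem with one bin per stage, symmetric gains and no change costs.

Theorem 1, with a randomized algorithm, is the main theorem of Fairstein, Kulik, Naor and Raz [4]. Theirs is the only proof I know of. It has two parts.

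1. The time horizon is cut into windows of length $O(\phi/\varepsilon^2)$. A charging argument of several pages bounds the loss.
2. Each window is solved by the randomized PTAS of Fairstein, Kulik and Shachnai [6] for several MKCs and a matroid constraint.

The PTAS of [6] carries most of the difficulty. It restructures the bins into levels of geometrically growing blocks, following [5], and approximately optimizes over a configuration polytope with exponentially many variables. It then applies fractional grouping, a block association procedure, randomized rounding with concentration bounds, and a bin packing algorithm.

### What is new

The main contribution is a direct proof of Theorem 2, which takes the place of [6]. We sort the bins and cut them into blocks of constant size $L$. Given a solution of a polynomial-size LP, we summarize each block by far fewer than $L$ linear forms. One counting argument about LP vertices then rounds all the MKCs at once and leaves few exceptions in each block. The exceptions move into the preceding block, whose bins are at least as large.

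This needs no levels, capacity rounding, separation oracle, block association, matroid rounding, concentration inequality or bin packing subroutine. We also replace the charging argument of [4] by a short calculation, which works with windows of length $O(\phi/\varepsilon)$. To my knowledge, Theorems 1 and 2 were previously known only with randomized algorithms. The submodular results of [4, 6] and the general matroid constraints of [6] are not treated here.

The individual ingredients have precedents:

- Shifted time windows are used in [1, 4]. The distinction between short and long runs, and the encoding of schedules as options, come from [4].
- Blocks of consecutive bins and the removal of cheap bins appear in [9, 5].
- Linear grouping is due to [7], and its fractional form to [6].
- The treatment of small items is standard; see, for example, [12].
- Lemma 3 is a blockwise form of the iterated relaxation argument of [2, 10].
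- Guessing the most valuable items is classical [8].

We use one result without proof: an optimal vertex of an explicitly given, feasible and bounded rational linear program in nonnegative variables can be found in polynomial time [11].

## 2. A rounding lemma

Let $E$ be a finite set partitioned into *parts*. Let $\Delta$ be the set of vectors in $[0,1]^E$ whose coordinates sum to $1$ on each part. A coordinate is *fractional* if it lies strictly between $0$ and $1$.

**Lemma 3.** For each index $B$ in a finite family, let $E_B\subseteq E$, and let $M_B$ be a matrix with at most $r$ rows whose columns outside $E_B$ are zero. Suppose each element of $E$ lies in at most $k$ of the sets $E_B$. Given $z\in\Delta$ and $v\in\mathbb Q^E$, one can compute in polynomial time an integral $z^*\in\Delta$ with $v\cdot z^*\ge v\cdot z$, and for each $B$ a point $z^B\in\Delta$, such that:

- (a) $M_Bz^B=M_Bz$;
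- (b) $z^B$ has at most $2kr$ fractional coordinates in $E_B$;
- (c) $z^B_e=0$ implies $z^*_e=0$.

*Proof.* Initially every index $B$ is *active*. In each round, compute a vertex $u$ maximizing $v\cdot u$ subject to $u\in\Delta$ and $M_Bu=M_Bz$ for all active $B$. Then delete the variables that are zero in $u$, fixing them to zero for all later rounds.

Suppose there are $a$ active indices and $u$ has $F$ fractional coordinates. The LP consists of equations in nonnegative variables and $u$ is a vertex, so the columns of these $F$ coordinates are linearly independent. A part that contains a fractional coordinate contains at least two. Hence these columns are nonzero in at most $F/2$ part equations and at most $ar$ other equations. Thus $F\le F/2+ar$, that is,

$$F\le 2ar.$$

If $a=0$, then $u$ is integral, and we output $z^*=u$. Otherwise, by averaging, some active $B$ has at most $kF/a\le2kr$ fractional coordinates in $E_B$. Record $z^B=u$, make $B$ inactive, and start the next round.

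The point $z$ is feasible in the first round, and each $u$ is feasible in the following round, so the objective never decreases. Properties (a)–(c) hold by construction. Every LP arises from the first by deleting rows and columns, so the running time is polynomial. ∎

## 3. Proof of Theorem 2

Subtract the value of each item's null option from all of that item's options. Delete the options that become negative, since the null option is always better. This lowers the objective by a nonnegative constant, so it suffices to approximate the new instance. From now on, all values are nonnegative and null options have value $0$.

Fix the constants

$$q=\lceil 6k/\varepsilon\rceil,\qquad \gamma=6kq^2,\qquad L=q\gamma .$$

**Proposition 4.** If every option has value at most $\tau$, one can find in polynomial time a solution of value at least $(1-3k/q)\,\mathrm{OPT}-3kL\tau$.

Steps 1–4 prove the proposition. Step 5 removes the additive term.

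### Step 1: The linear program

In each MKC, sort the bins by nonincreasing capacity and cut them into consecutive *blocks* of $L$ bins. The last block may be smaller. For a block $B$, let $w_B$ be the weight function of its MKC. Let $U_B$ be the smallest capacity in the preceding block, with $U_B=\infty$ if $B$ is the first block of its MKC. Every bin of $B$ has capacity at most $U_B$.

Item $i$ is *large* for $B$ if $w_B(i)>U_B/q$, and *small* otherwise. A *configuration* of a bin $b\in B$ is a possibly empty set $C$ of large items that fits in $b$. A configuration has fewer than $q$ items.

A *plan* $\sigma$ for item $i$ consists of an option and, for each MKC that the option uses, one block $B$ of that MKC with $w_B(i)\le U_B$. We write $B\in\sigma$ for these blocks, and $v_{i\sigma}$ for the value of the option.

The LP has a variable $x_{i\sigma}\ge0$ for each item and plan, and a variable $y_{bC}\ge0$ for each bin and configuration. Write $x(i,B)=\sum_{\sigma\ni B}x_{i\sigma}$. We maximize $\sum_{i,\sigma} v_{i\sigma}x_{i\sigma}$ subject to

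$$\sum_\sigma x_{i\sigma}=1\ \text{ for each item } i,\qquad \sum_C y_{bC}=1\ \text{ for each bin } b,\tag{1}$$

$$\sum_i w_B(i)\,x(i,B)\le\sum_{b\in B}W_b\quad\text{for each block } B,\tag{2}$$

$$x(i,B)=\sum_{b\in B}\ \sum_{C\ni i}y_{bC}\quad\text{for each block $B$ and each $i$ large for $B$.}\tag{3}$$

This LP has size $N^{O(k+q)}$. Every solution of the packing problem gives an integral LP solution of the same value: each item takes the plan it actually follows, and each bin takes its set of large items. Compute an optimal LP solution $z=(x,y)$. Its value is at least $\mathrm{OPT}$.

### Step 2: Summarize each block, and round

Fix a block $B$, and call $x(i,B)\in[0,1]$ the *mass* of item $i$. Scan the large items in order of nonincreasing weight and cut them into classes $G_1,\dots,G_s$, closing a class as soon as its mass is at least $\gamma$. The class masses $\mu_1,\dots,\mu_s$ satisfy

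$$\mu_j<\gamma+1\ \text{ for all } j,\qquad \mu_j\ge\gamma\ \text{ for } j<s.\tag{4}$$

By (1) and (3), the total mass of the large items is less than $qL=q^2\gamma$. Hence $s\le q^2$.

Let the rows of $M_B$ be the left side of (2) and, for each $j$, the two linear forms

$$\mathrm{demand}_j=\sum_{i\in G_j}x(i,B),\qquad \mathrm{supply}_j=\sum_{b\in B}\sum_C|C\cap G_j|\,y_{bC}.$$

By (3), both forms equal $\mu_j$ at $z$. The matrix $M_B$ has $2s+1\le3q^2$ rows. It involves only the set $E_B$ of variables $x_{i\sigma}$ with $B\in\sigma$ and $y_{bC}$ with $b\in B$. Each variable lies in at most $k$ such sets.

Apply Lemma 3 to the blocks of all the MKCs together, with the parts given by (1) and with $r=3q^2$. Note that $2kr=\gamma$. The resulting point $z^*$ chooses one plan for each item, and these plans have total value $V\ge\mathrm{OPT}$. Let $I_B$ be the set of items whose chosen plan contains $B$.

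### Step 3: Pack each block, using a few spare bins

**Claim.** The set $I_B$ can be packed, in polynomial time, into the bins of $B$ and at most $3\gamma$ *spare bins* of capacity $U_B$, with at most $q$ items in each spare bin.

*Proof.* Let $z^B=(x',y')$ be the point from Lemma 3. If $i\in I_B$ has chosen plan $\sigma$, then $x'_{i\sigma}>0$ by (c). Call $i$ *settled* if $x'_{i\sigma}=1$. By the definition of a plan, every item of $I_B$ fits in a spare bin by itself.

*Fractional variables.* Put each unsettled item of $I_B$ in its own spare bin. For each $b\in B$ and $C$ with $y'_{bC}>0$, reserve one *slot* of size $w_B(i)$ for every $i\in C$. These slots go in $b$ itself if $y'_{bC}=1$, and together in one new spare bin otherwise. Each spare bin opened so far corresponds to a different fractional coordinate in $E_B$. By (b), there are at most $\gamma$ of them.

*Settled large items.* By (a), $\mathrm{demand}_j$ and $\mathrm{supply}_j$ still equal $\mu_j$ at $z^B$. With (4), this has two consequences.

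- Each $G_j$ contains at most $\mu_j<\gamma+1$ settled items, hence at most $\gamma$.
- For $j<s$, at least $\mu_j\ge\gamma$ slots were created from items of $G_j$.

No item of $G_{j+1}$ is heavier than any item of $G_j$. We can therefore put the settled items of $G_{j+1}$ in the slots created from $G_j$, for every $j<s$. Put each settled item of $G_1$ in its own spare bin, which opens at most $\gamma$ more. Release all unused reserved space.

*Settled small items.* Add these one at a time, each to any bin of $B$ whose current load does not exceed its capacity. Such a bin always exists, because by (a) and (2) the settled items weigh at most $\sum_{b\in B}W_b$ in total. At the end, remove the last item from each overfull bin. This makes every bin feasible. At most $L=q\gamma$ items are removed, each of weight at most $U_B/q$. Packed $q$ to a bin, they need at most $\gamma$ further spare bins. ∎

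### Step 4: Eliminate the spare bins

Give each item the value of its chosen option, and each bin the total value of its contents. In each MKC, mark the following items.

- In every block other than the last, mark the contents of the $3\gamma$ least valuable of its $L$ bins. An item occupies at most one bin of this MKC, so these items are worth at most $(3\gamma/L)V=3V/q$ in total.
- Mark the contents of the first block's spare bins. These are at most $3\gamma q=3L$ items, worth at most $3L\tau$ in total.

Switch every marked item to its null option and remove it from all the MKCs. The spare bins of each first block are now empty. Every other block $B$ is preceded by a block with at least $3\gamma$ empty bins, each of capacity at least $U_B$. Move the contents of $B$'s spare bins into these bins.

The result is a feasible solution. Since $V\ge \mathrm{OPT}$ and $q\ge3k$, its value is at least

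$$V-k\,(3V/q+3L\tau)\ \ge\ (1-3k/q)\,\mathrm{OPT}-3kL\tau .$$

This proves Proposition 4. ∎

### Step 5: Guess the most valuable items

Let $h=qL$. If $|I|\le h$, solve the instance by enumeration. Otherwise, enumerate all $N^{O(kh)}$ feasible ways to select $h$ items and give them options and bins. For each such guess:

1. Let $\tau$ be the least of the $h$ chosen values.
2. Remove the $h$ items and reduce the capacities accordingly.
3. Delete all remaining options of value greater than $\tau$.
4. Complete the solution using Proposition 4.

Return the best solution found.

One guess agrees with an optimal solution on its $h$ most valuable items. Let $V_0$ be their total value. For this guess, $\tau\le\mathrm{OPT}/h$, and the rest of the optimal solution is feasible for the residual instance. We therefore obtain value at least

$$V_0+\Big(1-\frac{3k}q\Big)(\mathrm{OPT}-V_0)-\frac{3kL}{h}\,\mathrm{OPT}\ \ge\ \Big(1-\frac{6k}q\Big)\mathrm{OPT}\ \ge\ (1-\varepsilon)\,\mathrm{OPT}.$$

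The running time is $N^{O(kh)}=N^{O(k^6/\varepsilon^4)}$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $H=\lceil8\phi/\varepsilon\rceil$. For an offset $\theta\in\{0,\dots,H-1\}$, call $t\in\{2,\dots,T\}$ a *cut* if $t\equiv\theta\pmod H$. Splitting the horizon just before each cut gives *windows* of at most $H$ stages.

Treat each window as a $d$-GMK instance of its own, with nothing packed before or after it. Let $f_\theta(S)$ be the sum of the window objectives. The functions $f$ and $f_\theta$ differ only at the cuts:

$$f(S)-f_\theta(S)=\sum_{t\text{ a cut}}\Big(\sum_{i\in S_{t-1}\cap S_t}\big(g^+_{i,t}+c^-_{i,t-1}+c^+_{i,t}\big)+\sum_{i\notin S_{t-1}\cup S_t}g^-_{i,t}\Big)\ \ge\ 0.\tag{5}$$

**Lemma 5.** There are an offset $\theta$ and a solution $S$ with $f_\theta(S)\ge(1-4\phi/H)\,\mathrm{OPT}$.

*Proof.* Fix an optimal solution. A *run* $\rho$ is an item $i$ together with a maximal interval $[a,b]$ of stages in which $i$ is packed. Define

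$$\mathrm{gross}(\rho)=\sum_{t=a}^b p_t(i)+\sum_{t=a+1}^b g^+_{i,t},\qquad \mathrm{net}(\rho)=\mathrm{gross}(\rho)-c^+_{i,a}-c^-_{i,b}.$$

Then $\mathrm{OPT}$ is the sum of the terms $\mathrm{net}(\rho)$ and the gains $g^-_{i,t}$ that the solution earns. Deleting a run preserves feasibility, leaves the other runs unchanged, and loses no gain $g^-$. By optimality, $\mathrm{net}(\rho)\ge0$ for every run.

Call a run *short* if it has at most $4\phi$ stages, and *long* otherwise. Choose $\theta$ uniformly at random, so that each $t\ge2$ is a cut with probability $1/H$. Obtain $S$ by deleting every short run that has a cut in $(a,b]$. Using (5), we bound the expected amount that each term of $\mathrm{OPT}$ loses in $f_\theta(S)$.

- A gain $g^-_{i,t}$ is lost with probability $1/H$.
- A short run is deleted with probability at most $4\phi/H$, and otherwise loses nothing. Its expected loss is at most $(4\phi/H)\,\mathrm{net}(\rho)$.
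- For a long run of item $i$, let $\pi=\min_t p_t(i)$. Then $c^+_{i,a}+c^-_{i,b}\le2\phi\pi$ and $\mathrm{gross}(\rho)\ge4\phi\pi$, so $\mathrm{gross}(\rho)\le2\,\mathrm{net}(\rho)$. Its expected loss is at most
$$\frac1H\sum_{t=a+1}^b\big(g^+_{i,t}+2\phi\,p_t(i)\big)\ \le\ \frac{2\phi}H\,\mathrm{gross}(\rho)\ \le\ \frac{4\phi}H\,\mathrm{net}(\rho).$$

Summing gives $\mathbb E[f_\theta(S)]\ge(1-4\phi/H)\,\mathrm{OPT}$, so some offset attains this bound. ∎

Each window is an instance of $dH$-packing with options. Its MKCs are those of its stages. An item has one option for each of the at most $2^H$ subsets $D$ of the window. This option uses the MKCs of the stages in $D$. Its value is the item's contribution to the window objective when it is packed in exactly those stages. The option $D=\emptyset$ is a null option, because its value is a sum of gains $g^-$.

The algorithm tries all $H$ offsets. For each offset, it solves every window within a factor $1-\varepsilon/2$ using Theorem 2, and concatenates the results. The concatenation is feasible, because each MKC involves only one stage. The algorithm returns the concatenation with the largest value of $f$.

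Let $\theta$ and $S$ be as in Lemma 5, and let $\widehat S$ be the concatenation computed for this $\theta$. The restriction of $S$ to each window is feasible for that window. Together with (5), this gives

$$f(\widehat S)\ \ge\ f_\theta(\widehat S)\ \ge\ (1-\varepsilon/2)\,f_\theta(S)\ \ge\ (1-\varepsilon/2)^2\,\mathrm{OPT}\ \ge\ (1-\varepsilon)\,\mathrm{OPT}.$$

The algorithm is deterministic. It makes at most $HT$ calls to the algorithm of Theorem 2, each with the constant $k=dH$ and an instance of polynomial size. This proves Theorem 1. ∎
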